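\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage[margin=25mm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{alephtheorem}{Theorem}
\renewcommand{\thealephtheorem}{\Alph{alephtheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cM}{\mathcal M}
\newcommand{\ocM}{\overline{\mathcal M}}
\newcommand{\rt}{\mathrm{rt}}
\newcommand{\W}{\mathsf{W}}
\newcommand{\Ver}{\mathsf{V}}
\DeclareMathOperator{\Res}{Res}

\title[Witten's class, Verlinde numbers and non-vanishing]{Witten's $r$-spin Class on Smooth Curves: Verlinde Numbers and Non-vanishing}
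\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We extend Faber's formula for the $\lambda_g\lambda_{g-1}$ Hodge integrals to Witten's $r$-spin class, for all $r\geq2$ and $g\geq 1$. The answer is an $\mathfrak{sl}_2$ Verlinde number of genus $g$ times an explicit positive product. It follows that, in positive genus, Witten's class is non-zero on the moduli space of curves with rational tails whenever its degree is an integer, and that it is non-zero on $\cM_{g,n}$ exactly when this integer is at most $g-1$.

At a semisimple shift, we write the integral as a sum of residues of one rational differential on a plane curve. These residues diverge as the shift is removed. Their sum can be moved to the points at infinity, where the limit exists and produces the Verlinde formula.
\end{abstract}

\maketitle

\section{Introduction}

Fix $r\geq2$ and $a=(a_1,\ldots,a_n)\in\{0,\ldots,r-2\}^n$, and put $|a|=\sum_ja_j$. Witten's $r$-spin class
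\begin{equation*}
\W^r_{g,n}(a)\in H^{2D}(\ocM_{g,n},\QQ),\qquad D=D^r_{g,n}(a)\coloneqq\frac{(r-2)(g-1)+|a|}{r},
\end{equation*}
was proposed in \cite{Wi93} and constructed algebraically by Polishchuk--Vaintrob \cite{PV01}. It is set to zero if $D\notin\ZZ$. Faber--Shadrin--Zvonkine \cite{FSZ10} showed that its descendant integrals are governed by the $r$-KdV hierarchy. Pandharipande--Pixton--Zvonkine \cite{PPZ15,PPZ19} showed that it is tautological and expressed it as a sum over stable graphs.

In genus $0$ there is a closed evaluation, found by Pixton and proved in \cite{PPZ19}. Let $\rho_b$ be the irreducible representation of $\mathfrak{sl}_2$ of dimension $b+1$. If $D=n-3$, then
\begin{equation}\label{eqn:genus-zero}
\int_{\ocM_{0,n}}\W^r_{0,n}(a)=\frac{(n-3)!}{r^{n-3}}\,\dim\bigl[\rho_{r-2-a_1}\otimes\cdots\otimes\rho_{r-2-a_n}\bigr]^{\mathfrak{sl}_2}.
\end{equation}
This shows that Witten's class can vanish even when its degree is an integer.

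In positive genus, the basic closed evaluation on the moduli space of curves is Faber's formula. Call $k\in\ZZ_{\geq0}^n$ \emph{admissible} if at most one of its entries is zero. For $g,n\geq1$ and admissible $k$ with $|k|=g-2+n$,
\begin{equation}\label{eqn:Faber}
\int_{\ocM_{g,n}}\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_g\lambda_{g-1}
=C_g\,\frac{(2g-3+n)!}{\prod_j(2k_j-1)!!},\qquad C_g\coloneqq\frac{|B_{2g}|}{2^{2g-1}(2g)!}.
\end{equation}
Here $B_{2g}$ is a Bernoulli number and $(-1)!!=1$. The formula was conjectured in \cite{Fa99}. Getzler--Pandharipande \cite{GP98} derived it from the Virasoro constraints for $\mathbb P^2$, which Givental proved \cite{Gi01}; other proofs are in \cite{LX09,BS11}. It is the standard tool for showing that a tautological class is non-zero on the locus of smooth curves.

Since $\W^2_{g,n}=1$, formula \eqref{eqn:Faber} answers the case $r=2$ of the following question.

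\begin{question}\label{ques:formula}
Is there a closed formula for the $\lambda_g\lambda_{g-1}$ integrals of Witten's $r$-spin class?
\end{question}

Any one such integral can be computed from the graph sum of \cite{PPZ19}, or from Gu\'er\'e's expression for $\lambda_g\W^r_{g,n}(a)$ as a limit of Chiodo classes \cite{Gu17}. The graph sum has a great deal of cancellation: in each degree above $D$ it is a tautological relation. It therefore leaves open a more basic question.

\begin{question}\label{ques:nonvanishing}
For $g\geq1$, when is $\W^r_{g,n}(a)$ non-zero? When is its restriction to $\cM_{g,n}$ non-zero?
\end{question}

We answer both questions for all $r$.

\begin{remark}
We do not know of a published conjecture predicting either answer. The closest earlier results known to us are \eqref{eqn:genus-zero}, \eqref{eqn:Faber}, and the formulas of \cite{PPZ15,PPZ19,Gu17}.
\end{remark}

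\subsection{Main results}
For $b_1,\ldots,b_p\in\{0,\ldots,r-2\}$, the $\mathfrak{sl}_2$ Verlinde number of level $r-2$ and genus $g$ is
\begin{equation}\label{eqn:Verlinde}
V_g(b_1,\ldots,b_p)\coloneqq\Bigl(\frac r2\Bigr)^{g-1}\sum_{l=1}^{r-1}\frac{\prod_{j=1}^p\sin\bigl((b_j+1)\pi l/r\bigr)}{\sin(\pi l/r)^{2g-2+p}}.
\end{equation}
When $D\in\ZZ$, set
\begin{equation*}
\Ver^r_g(a)\coloneqq
\begin{cases}
V_g(a_1,\ldots,a_n)&\text{if $g-1-D$ is even},\\
V_g(a_1,\ldots,a_n,r-2)&\text{if $g-1-D$ is odd}.
\end{cases}
\end{equation*}
For $g\geq1$ this is a positive integer (Lemma~\ref{lem:Verlinde-positive}). We write $(x)_k=x(x+1)\cdots(x+k-1)$.

\begin{alephtheorem}\label{ThmA}
Let $r\geq2$ and $g,n\geq1$. If $k$ is admissible and $|k|=g-2+n-D$, then
\begin{equation*}
\int_{\ocM_{g,n}}\W^r_{g,n}(a)\,\psi_1^{k_1}\cdots\psi_n^{k_n}\,\lambda_g\lambda_{g-1}
=\frac{|B_{2g}|}{2^g(2g)!}\cdot\frac{(2g-3+n)!}{r^{2g-3+n}}\cdot\frac{\Ver^r_g(a)}{\prod_{j=1}^n\bigl(\frac{a_j+1}{r}\bigr)_{k_j}}.
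\end{equation*}
\end{alephtheorem}

The right-hand side is positive. Together with a variant for large $D$, this settles Question~\ref{ques:nonvanishing}. Let $\cM^{\rt}_{g,n}\subset\ocM_{g,n}$ be the locus of curves with rational tails.

\begin{alephtheorem}\label{ThmB}
Let $r\geq2$, $g\geq1$ and $2g-2+n>0$, and assume $D\in\ZZ$.
\begin{enumerate}
\item The restriction of $\W^r_{g,n}(a)$ to $\cM^{\rt}_{g,n}$ is non-zero. In particular, $\W^r_{g,n}(a)\neq0$.
\item The restriction of $\W^r_{g,n}(a)$ to $\cM_{g,n}$ is non-zero if and only if $D\leq g-1$.
\end{enumerate}
\end{alephtheorem}

In the borderline degree $D=g-1$, that is, when $|a|=2g-2$, we obtain the restricted class itself.

\begin{alephtheorem}\label{ThmC}
If $g\geq2$ and $|a|=2g-2$, then in $H^{2g-2}(\cM_{g,n},\QQ)$ we have
\begin{equation*}
\W^r_{g,n}(a)\big|_{\cM_{g,n}}=\frac{2^{g-1}(2g-1)!!\;V_g(a)}{(2g-2)\,r^{2g-2}\prod_j(a_j+1)}\;\sum_{j=1}^na_j\psi_j^{g-1}.
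\end{equation*}
\end{alephtheorem}

\subsection{Proof strategy and additional results}

\subsubsection{From the Givental--Teleman formula to residues}
Witten's theory is not semisimple, but its shift $\W^{r,\tau}$ by a generic vector $\tau$ is. The shifts correspond to polynomials $f_\tau(y)=y^r+O(y^{r-2})$. For admissible $k$, only the graph without edges contributes to the integral of $\W^{r,\tau}$. It gives one term for each critical point $y_i$ of $f_\tau$. We identify this term with the residue at $(y_i,y_i)$ of a rational differential on the plane curve
\begin{equation*}
\Sigma_\tau=\Bigl\{(y_+,y_-)\in\CC^2:\ \frac{f_\tau(y_+)-f_\tau(y_-)}{y_+-y_-}=0\Bigr\}.
\end{equation*}
The differential does not depend on $i$, and its remaining poles lie at infinity.

To state the outcome, put $\xi=f_\tau^{1/r}=y+O(y^{-1})$ and let $y(\xi)$ be the inverse series. Let $\phi_b$ be the polynomial part of $\xi^b\,d\xi/dy$. For $f_\tau(y_+)=f_\tau(y_-)=x$, define
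\begin{equation}\label{eqn:periods}
\Pi_{b,k}\coloneqq\int_{y_-}^{y_+}\frac{(x-f_\tau(y))^{k-1}}{(k-1)!}\,\phi_b(y)\,dy\quad(k\geq1),\qquad\Pi_{b,0}\coloneqq\frac{d\Pi_{b,1}}{dx}.
\end{equation}

\begin{alephtheorem}\label{ThmD}
Let $g,n\geq1$, let $k$ be admissible, and put $N=2g-2+n$ and $q=g-2+n-|k|$. As polynomials in $\tau$,
\begin{equation*}
\int_{\ocM_{g,n}}\W^{r,\tau}_{g,n}(a)\prod_j\psi_j^{k_j}\,\lambda_g\lambda_{g-1}
=(-1)^q\,\frac{|B_{2g}|\,(N-1)!}{2\,(2g)!\,r^{g-1}}\sum_{\substack{\zeta^r=1\\ \zeta\neq1}}[\xi^{-1}]\,\frac{r\xi^{r-1}\prod_j\Pi_{a_j,k_j}}{(y_+-y_-)^{N}},
\end{equation*}
where the summand indexed by $\zeta$ is expanded at $\xi=\infty$ with $y_+=y(\xi)$, $y_-=y(\zeta\xi)$ and $x=\xi^r$.
\end{alephtheorem}

\subsubsection{From residues to non-vanishing}
As $\tau\to0$, the points $(y_i,y_i)$ collide while the points at infinity stay apart. At $\tau=0$, the sum over $\zeta$ becomes the sum in \eqref{eqn:Verlinde}. This gives Theorem~\ref{ThmA} and the non-vanishing for $D\leq g-1$.

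For general $D$, we distinguish two cases. If $\sum_j(r-1-a_j)\leq r-1$, the relevant Taylor coefficient of Theorem~\ref{ThmD} is again a positive multiple of $\Ver_g^r(a)$. Otherwise, some of the markings can be placed on a rational tail for which \eqref{eqn:genus-zero} is non-zero, and we use induction on $n$.

\subsection{Some remarks}

\subsubsection{Related ideas}
Formula \eqref{eqn:Faber} is an input to our argument, so we give no new proof of it. The Verlinde algebra already occurs in \cite{PPZ19}, as the Frobenius algebra of one special semisimple shift; see also \cite{Pa18}. The description of the $R$-matrix by oscillatory integrals is due to Givental \cite{Gi03}. Handling colliding critical points through a contour that encloses all of them is familiar from the global topological recursion of Bouchard--Eynard \cite{BE13}.

\subsubsection{Scope}
Theorem~\ref{ThmA} is false without admissibility, already for $r=2$, as the string equation shows. Our statements concern cohomology. The non-vanishing assertions imply the same assertions in the Chow ring.

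\subsubsection{Notation}
Throughout, $N=2g-2+n$ and $\psi^k=\prod_j\psi_j^{k_j}$. The map $p_m\colon\ocM_{g,n+m}\to\ocM_{g,n}$ forgets the last $m$ markings. For a Laurent series in $y^{-1}$, we denote the polynomial part by $(\cdot)_+$ and the remainder by $(\cdot)_-$.

\subsection{Outline of the paper}
Section~\ref{sec:background} collects the known results that we use. Section~\ref{sec:R} computes the $R$-matrix in our normalization, and Section~\ref{sec:residues} proves Theorem~\ref{ThmD}. Section~\ref{sec:limit} evaluates the residue formula at $\tau=0$ and in certain infinitesimal directions. Theorems~\ref{ThmB} and~\ref{ThmC} are proved in Section~\ref{sec:main}. The appendix compares the formulas with known cases.

\section{Background on Hodge Integrals and Witten's Class}\label{sec:background}

\subsection{The $\lambda_g\lambda_{g-1}$ pairing}
Formula \eqref{eqn:Faber} is usually stated with all $k_j\geq1$. The case of one zero exponent follows from the string equation by induction on $n$, because the other exponents satisfy $\sum(2k_j-1)=2g-3+n$. For $g=1$ the induction starts from $\int_{\ocM_{1,1}}\lambda_1=1/24$.

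\begin{lemma}\label{lem:pairing}
Let $g,n\geq1$ and $\gamma\in H^*(\ocM_{g,n},\CC)$.
\begin{enumerate}
\item If $\gamma$ vanishes on $\cM^{\rt}_{g,n}$, then $\gamma\,\lambda_g\lambda_{g-1}=0$.
\item If $\gamma$ vanishes on $\cM_{g,n}$ and $k$ is admissible, then $\gamma\,\psi^k\lambda_g\lambda_{g-1}=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \cite[Corollaire 8.2.8]{De74}, the class $\gamma$ is a sum of push-forwards from the normalizations of the boundary divisors that were removed. The class $\lambda_g\lambda_{g-1}$ pulls back to zero on each boundary divisor outside $\cM^{\rt}_{g,n}$ \cite{Fa99}, which proves (1). The other boundary divisors have the form $\ocM_{0,p+1}\times\ocM_{g,n-p+1}$. For admissible $k$, the monomial $\psi^k$ has degree at least $p-1$ on the first factor, whose dimension is $p-2$. This proves (2).
\end{proof}

We also use two facts about tautological classes on $\cM_{g,n}$ for $n\geq1$. For $g\geq1$, they vanish in degrees at least $g$ \cite{Io02}. For $g\geq2$, those of degree $g-1$ are spanned by $\psi_1^{g-1},\ldots,\psi_n^{g-1}$ \cite{BSZ16}.

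\subsection{Verlinde numbers}
The numbers \eqref{eqn:Verlinde} are dimensions of spaces of conformal blocks and satisfy the factorization rules \cite{Be96}. We have $V_0(b_1,b_2,b_3)=1$ if $b_1+b_2+b_3$ is even, is at most $2r-4$, and the triangle inequalities hold. Otherwise $V_0(b_1,b_2,b_3)=0$.

\begin{lemma}\label{lem:Verlinde-positive}
If $g\geq1$ and $D\in\ZZ$, then $\Ver^r_g(a)>0$.
\end{lemma}

\begin{proof}
Put $m=g-1-D$. Then $|a|=2g-2-mr$, so $|a|+m(r-2)$ is even. Hence the weights occurring in $\Ver_g^r(a)$ have even sum. Their fusion product is non-zero, so it contains some even weight $b\leq r-2$. By factorization,
\begin{equation*}
\Ver^r_g(a)\geq V_g(b)\geq V_1(b)\geq V_0(b,b/2,b/2)=1.\qedhere
\end{equation*}
\end{proof}

\subsection{The shifted Witten class and its reconstruction}
We follow \cite{PPZ15,PPZ19}. Witten's classes form a cohomological field theory on the vector space $H$ with basis $e_0,\ldots,e_{r-2}$, pairing $\eta(e_b,e_c)=\delta_{b+c,r-2}$ and flat unit $e_0$. For $\tau=\sum\tau_be_b$, the shifted class
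\begin{equation*}
\W^{r,\tau}_{g,n}(a)\coloneqq\sum_{m\geq0}\frac1{m!}(p_m)_*\W^r_{g,n+m}(e_{a_1}\otimes\cdots\otimes e_{a_n}\otimes\tau^{\otimes m})
\end{equation*}
is a polynomial in $\tau$. It defines a quantum product $\bullet$ on $H$. The Euler field and grading operator are
\begin{equation*}
E=\sum_b\Bigl(1-\frac br\Bigr)\tau_be_b,\qquad\mu(e_b)=\Bigl(\frac{b+1}r-\frac12\Bigr)e_b.
\end{equation*}
The operator $E\bullet$ is self-adjoint and $\mu$ is skew-adjoint.

Suppose that $E\bullet$ has distinct eigenvalues $u_1,\ldots,u_{r-1}$. Then $\bullet$ is semisimple. Let $\pi_i$ be its idempotents, $\Delta_i=\eta(\pi_i,\pi_i)^{-1}$ and $\widetilde e_i=\Delta_i^{1/2}\pi_i$. The degree-zero part of $\W^{r,\tau}$ is
\begin{equation}\label{eqn:TFT}
\omega_{g,n}(v_1,\ldots,v_n)=\sum_i\Delta_i^{(2g-2+n)/2}\prod_j\eta(v_j,\widetilde e_i).
\end{equation}

\begin{theorem}[{\cite{Te12}; see \cite[Section 3]{PPZ15}}]\label{thm:Teleman}
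For such $\tau$, there is a unique series $R(z)=\sum R_mz^m$ with
\begin{equation}\label{eqn:R-recursion}
R_0=\mathrm{Id},\qquad[R_{m+1},E\bullet]=(m+\mu)R_m.
\end{equation}
It satisfies $R^{-1}(z)=R^*(-z)$. Put $T(z)=z(e_0-R^{-1}(z)e_0)$. Modulo push-forwards from the boundary, $\W^{r,\tau}_{g,n}(a)$ equals
\begin{equation}\label{eqn:trivial-graph}
\sum_{m\geq0}\frac1{m!}(p_m)_*\,\omega_{g,n+m}\bigl(R^{-1}(\psi_1)e_{a_1},\ldots,R^{-1}(\psi_n)e_{a_n},T(\psi_{n+1}),\ldots,T(\psi_{n+m})\bigr).
\end{equation}
\end{theorem}

\section{$R$-Matrix of the Shifted Witten Class}\label{sec:R}

The results of this section are known. We give the details that fix the signs and constants.

\subsection{The Landau--Ginzburg model}
Let $f=f_\tau=y^r+O(y^{r-2})$ be the polynomial for which the inverse of $\xi=f^{1/r}$ satisfies
\begin{equation}\label{eqn:flat}
y(\xi)=\xi+\frac1r\sum_{b=0}^{r-2}\tau_b\,\xi^{b+1-r}+O(\xi^{-r}).
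\end{equation}
The coefficients of $f$ and the $\tau_b$ are related by a triangular polynomial change of variables. Differentiating $f(y(\xi))=\xi^r$ at fixed $\xi$ gives
\begin{equation*}
-\frac{\partial f}{\partial\tau_b}=(\xi^b\xi')_+=\phi_b,
\end{equation*}
where the prime denotes $d/dy$. We identify $H$ with the polynomials of degree at most $r-2$ by $e_b\mapsto\phi_b$.

The genus-zero part of Witten's theory is the Frobenius manifold of the $A_{r-1}$ singularity \cite{Wi93,DVV91,Du96}. Explicitly,
\begin{equation}\label{eqn:LG}
(H,\bullet)=\CC[y]/(f'),\qquad\eta(\phi,\widetilde\phi)=r\,[y^{-1}]\frac{\phi\widetilde\phi}{f'},
\end{equation}
with the expansion taken at $y=\infty$. The sign in \eqref{eqn:flat} matches Witten's normalization $\int\W^r_{0,4}(1,1,r-2,r-2)=1/r$ for $r\geq3$. Indeed, to first order along the $\tau_1$-axis we have $f=y^r-\tau_1y$, and \eqref{eqn:LG} gives $\eta(e_1\bullet e_{r-2},e_{r-2})=\tau_1/r$.

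By quasi-homogeneity, $f=\frac1ryf'-\sum_b(1-\frac br)\tau_b\phi_b$. Thus $E\bullet$ is multiplication by $-f$. Call $\tau$ \emph{generic} if $f$ has $r-1$ critical points $y_i$ with distinct critical values $x_i$. For generic $\tau$, Theorem~\ref{thm:Teleman} applies with
\begin{equation*}
u_i=-x_i,\qquad\Delta_i=f''(y_i)/r.
\end{equation*}

\subsection{Stationary phase expansions}
Let $\tau$ be generic. Near $y_i$, choose a coordinate $s$ with $f=x_i+s^2/2$. For a polynomial $\phi$, write $\phi\,dy=\sum_lc_ls^l\,ds$ and define
\begin{equation*}
I_i(\phi;z)=\sum_{l\geq0}I_{i,l}(\phi)z^l\coloneqq\sum_{l\geq0}(2l-1)!!\,c_{2l}\,z^l.
\end{equation*}
We fix $\Delta_i^{1/2}$ by $\sqrt r\,I_{i,0}(1)=\Delta_i^{-1/2}$. Comparing coefficients gives, for polynomials $P$ and $\phi$,
\begin{equation}\label{eqn:I-rules}
I_i(f'P;z)=z\,I_i(P';z),\qquad I_i\bigl((f-x_i)\phi;z\bigr)=z\bigl(z\partial_z+\tfrac12\bigr)I_i(\phi;z).
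\end{equation}

\begin{proposition}\label{prop:R}
For generic $\tau$, we have $\eta\bigl(R^{-1}(z)e_b,\widetilde e_i\bigr)=\sqrt r\,I_i(\phi_b;-z)$.
\end{proposition}

\begin{proof}
Put $P_b=\frac1r(\xi^{b+1})_+$, so that $P_b'=\frac{b+1}r\phi_b$. Since $f\xi^b\xi'=\frac1rf'\xi^{b+1}$, we have
\begin{equation*}
f\phi_b-f'P_b=\tfrac1rf'\,(\xi^{b+1})_--f\,(\xi^b\xi')_-.
\end{equation*}
The series $\xi^b\xi'$ is a derivative, so $(\xi^b\xi')_-=O(y^{-2})$. Hence the left-hand side is a polynomial of degree at most $r-2$. It is congruent to $f\phi_b$ modulo $f'$, so it is the polynomial identified with $-E\bullet e_b$. Applying $I_i$ and using \eqref{eqn:I-rules}, we obtain
\begin{equation*}
z\partial_zI_i(\phi_b;z)+\frac1zI_i(E\bullet e_b-u_ie_b;z)-\Bigl(\frac{b+1}r-\frac12\Bigr)I_i(\phi_b;z)=0.
\end{equation*}
Define $v_i(z)\in H[\![z]\!]$ by $\eta(e_b,v_i(z))=\sqrt r\,I_i(\phi_b;z)$. Then $v_i(0)=\widetilde e_i$, and the last equation becomes
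\begin{equation*}
z\partial_zv_i+z^{-1}(E\bullet v_i-u_iv_i)+\mu v_i=0.
\end{equation*}
This is \eqref{eqn:R-recursion} applied to $\widetilde e_i$. By uniqueness, $v_i(z)=R(z)\widetilde e_i$. The claim follows from $R^{-1}(z)=R^*(-z)$.
\end{proof}

\section{Givental--Teleman Reconstruction and Residues}\label{sec:residues}

Fix $g,n\geq1$, a generic $\tau$ and an admissible $k$, and put $q=g-2+n-|k|$.

\subsection{The curve $\Sigma_\tau$}
The defining polynomial of $\Sigma_\tau$ has degree $r-1$ and leading form $\prod_{\zeta}(y_--\zeta y_+)$, where $\zeta$ runs over the non-trivial $r$-th roots of unity. So $\Sigma_\tau$ is reduced, and its closure meets the line at infinity transversally in $r-1$ smooth points. The branch indexed by $\zeta$ is
\begin{equation*}
y_+=y(\xi),\qquad y_-=y(\zeta\xi),\qquad x=\xi^r,
\end{equation*}
with local parameter $1/\xi$.

On the diagonal $y_+=y_-$, the defining polynomial restricts to $f'$. Therefore $\Sigma_\tau$ meets the diagonal only at the points $(y_i,y_i)$, and it is smooth there. Near such a point, $y_+$ and $y_-$ are the points with coordinates $s$ and $-s$. Thus $s$ is a local parameter on $\Sigma_\tau$, and $x=x_i+s^2/2$.

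Consider the rational differential
\begin{equation*}
\varpi\coloneqq\frac{\prod_{j=1}^n\Pi_{a_j,k_j}}{(y_+-y_-)^N}\,dx
\end{equation*}
on the normalization of the projective closure of $\Sigma_\tau$.

\begin{lemma}\label{lem:poles}
The poles of $\varpi$ lie among the points $(y_i,y_i)$ and the points at infinity.
\end{lemma}

\begin{proof}
The function $x$ and the functions $\Pi_{b,l}$ with $l\geq1$ are polynomials in $y_+,y_-$. At most one $k_j$ is zero, and in that case $\Pi_{a_j,0}\,dx=d\Pi_{a_j,1}$. So $(y_+-y_-)^N\varpi$ is the restriction of a polynomial $1$-form on $\CC^2$.
\end{proof}

\subsection{The contribution of a critical point}
For $h\geq0$, define
\begin{equation*}
J_{i,h}(\phi;z)\coloneqq\sum_{l\geq0}\frac{I_{i,l}(\phi)}{(2h+2l-1)!!}\,z^l.
\end{equation*}

\begin{lemma}\label{lem:local-periods}
Near $(y_i,y_i)$, we have $\Pi_{b,h}=2s^{2h-1}J_{i,h}(\phi_b;s^2)$ for all $h\geq0$. In particular,
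\begin{equation*}
y_+-y_-=\Pi_{0,1}=2s\,J_{i,1}(1;s^2).
\end{equation*}
\end{lemma}

\begin{proof}
For $h=1$, integrate $\sum_lc_ls^l\,ds$ from $-s$ to $s$. On both sides of the claimed identity, the operator $d/dx=s^{-1}d/ds$ lowers $h$ by one. This gives the case $h=0$. Both sides vanish at $s=0$ when $h\geq1$, which gives the remaining cases by induction.
\end{proof}

\begin{proposition}\label{prop:local-residues}
We have
\begin{equation*}
\int_{\ocM_{g,n}}\W^{r,\tau}_{g,n}(a)\,\psi^k\lambda_g\lambda_{g-1}=(-1)^q\,\frac{|B_{2g}|\,(N-1)!}{2\,(2g)!\,r^{g-1}}\sum_{i=1}^{r-1}\Res_{(y_i,y_i)}\varpi.
\end{equation*}
\end{proposition}

\begin{proof}
By Lemma~\ref{lem:pairing}(2), we may replace $\W^{r,\tau}_{g,n}(a)$ by \eqref{eqn:trivial-graph}. Put $t_i=I_{i,0}(1)$. By \eqref{eqn:TFT} and Proposition~\ref{prop:R}, the class \eqref{eqn:trivial-graph} equals
\begin{equation*}
r^{1-g}\sum_i\sum_{m\geq0}\frac{t_i^{-N-m}}{m!}(p_m)_*\Bigl(\prod_{j=1}^nI_i(\phi_{a_j};-\psi_j)\prod_{j=n+1}^{n+m}\psi_j\bigl(t_i-I_i(1;-\psi_j)\bigr)\Bigr).
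\end{equation*}
Only its part of degree $q$ contributes to the integral. Replacing each argument $-\psi_j$ by $\psi_j$ multiplies this part by $(-1)^q$.

Every forgotten marking carries a positive power of its cotangent class. After applying the projection formula, we may therefore replace $p_m^*\psi_j$ by $\psi_j$ for $j\leq n$. The resulting exponent vectors on $\ocM_{g,n+m}$ are admissible. By \eqref{eqn:Faber}, the integral equals
\begin{equation*}
(-1)^qr^{1-g}C_g\sum_i[z^q]\prod_{j=1}^nJ_{i,k_j}(\phi_{a_j};z)\sum_{m\geq0}\frac{(N+m-1)!}{m!}\,t_i^{-N-m}\bigl(t_i-J_{i,1}(1;z)\bigr)^m.
\end{equation*}
By the binomial theorem, the sum over $m$ is $(N-1)!\,J_{i,1}(1;z)^{-N}$.

On the other hand, $dx=s\,ds$ and $2|k|-n-N+1=-2q-1$. Lemma~\ref{lem:local-periods} then gives
\begin{equation*}
\Res_{(y_i,y_i)}\varpi=2^{2-2g}\,[z^q]\frac{\prod_jJ_{i,k_j}(\phi_{a_j};z)}{J_{i,1}(1;z)^N}.
\end{equation*}
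The proposition follows from $2^{2g-2}C_g=|B_{2g}|/(2\,(2g)!)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmD}]
For generic $\tau$, apply the residue theorem to $\varpi$ on each component of the normalized curve. By Lemma~\ref{lem:poles}, the sum in Proposition~\ref{prop:local-residues} is minus the sum of the residues at infinity. For a form $h(\xi)\,d\xi$, minus the residue at $\xi=\infty$ is $[\xi^{-1}]h$. This proves the formula for generic $\tau$.

On the branch indexed by $\zeta$, we have $y_+-y_-=(1-\zeta)\xi+O(\xi^{-1})$, and the leading coefficient is independent of $\tau$. All coefficients of $y(\xi)$ and of the $\Pi_{b,h}$ are polynomials in $\tau$. So both sides of the formula are polynomials in $\tau$, and they agree identically.
\end{proof}

\section{Limit of the Residue Formula}\label{sec:limit}

Assume that $g,n\geq1$ and $D\in\ZZ$. For any $k\in\ZZ_{\geq0}^n$ with $|k|=g-2+n-D$, let $\mathsf F(a,k)>0$ denote the right-hand side of Theorem~\ref{ThmA}.

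\subsection{The sum over roots of unity}

\begin{lemma}\label{lem:roots}
We have
\begin{equation*}
\mathsf F(a,k)=(-1)^D\,\frac{|B_{2g}|\,(N-1)!}{2\,(2g)!\,r^{g-1}}\cdot\frac{r^{1-n}}{\prod_j\bigl(\frac{a_j+1}r\bigr)_{k_j}}\sum_{\substack{\zeta^r=1\\ \zeta\neq1}}\frac{\prod_j(1-\zeta^{a_j+1})}{(1-\zeta)^N}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $m=g-1-D$, so that $\sum_j(a_j+1)-N=-mr$. For $\zeta=e^{2\mathrm i\theta}$ with $\theta=\pi l/r$, we have $1-\zeta^c=-2\mathrm i\,e^{\mathrm ic\theta}\sin(c\theta)$. Hence the corresponding summand is
\begin{equation*}
(-4)^{1-g}(-1)^{lm}\,\frac{\prod_j\sin((a_j+1)\theta)}{(\sin\theta)^N}.
\end{equation*}
An additional weight $r-2$ multiplies the $l$-th term of \eqref{eqn:Verlinde} by $\sin((r-1)\theta)/\sin\theta=(-1)^{l-1}$. So the sum over $\zeta$ equals
\begin{equation*}
(-4)^{1-g}(-1)^m(2/r)^{g-1}\,\Ver^r_g(a)=(-1)^D(2r)^{1-g}\,\Ver^r_g(a),
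\end{equation*}
which gives the claim.
\end{proof}

\subsection{The value at $\tau=0$}

\begin{lemma}\label{lem:monomial}
Suppose that $\xi^{b+1}$ is a polynomial in $y$. On the branch indexed by $\zeta$, we have for all $h\geq0$
\begin{equation*}
\Pi_{b,h}=\frac{1-\zeta^{b+1}}{r\,\bigl(\frac{b+1}r\bigr)_h}\,\xi^{r(h-1)+b+1}.
\end{equation*}
\end{lemma}

\begin{proof}
The hypothesis gives $\phi_b\,dy=\xi^b\,d\xi$. For $h\geq1$, substitution in \eqref{eqn:periods} yields
\begin{equation*}
\Pi_{b,h}=\int_{\zeta\xi}^{\xi}\frac{(\xi^r-v^r)^{h-1}}{(h-1)!}\,v^b\,dv.
\end{equation*}
This is a difference of two beta integrals, with the stated value. The case $h=0$ follows from the case $h=1$ by applying $d/dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmA}]
Set $\tau=0$ in Theorem~\ref{ThmD}. Then $q=D$, $\xi=y$ and $y_+-y_-=(1-\zeta)\xi$, and Lemma~\ref{lem:monomial} applies to every $b$. Each summand is a monomial in $\xi$ of exponent
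\begin{equation*}
r-1+r(|k|-n)+|a|+n-N=-1.
\end{equation*}
By Lemma~\ref{lem:roots}, the total is $\mathsf F(a,k)$.
\end{proof}

\subsection{Infinitesimal shifts}
When $D\geq g$, there is no admissible $k$ of the required degree. The next result has no restriction on $D$. Put
\begin{equation*}
d_j\coloneqq r-1-a_j\in\{1,\ldots,r-1\},\qquad h\coloneqq g-2+n-D.
\end{equation*}
We have $h\geq0$, because $D\leq\frac{r-2}r(g-1+n)<g-1+n$.

\begin{proposition}\label{prop:small}
If $d_1+\cdots+d_n\leq r-1$, then
\begin{equation*}
\int_{\ocM_{g,n}}\W^r_{g,n}(a)\;p_{n-1}^*(\psi_1^{h})\,\lambda_g\lambda_{g-1}=\mathsf F\bigl(a,(h,0,\ldots,0)\bigr)>0.
\end{equation*}
\end{proposition}

\begin{proof}
We work over $\CC[\epsilon_2,\ldots,\epsilon_n]/(\epsilon_2^2,\ldots,\epsilon_n^2)$ and take $\tau=\sum_{j\geq2}\epsilon_je_{a_j}$. The integral in question is the coefficient of $\epsilon_2\cdots\epsilon_n$ in
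\begin{equation}\label{eqn:one-point}
\int_{\ocM_{g,1}}\W^{r,\tau}_{g,1}(a_1)\,\psi_1^h\lambda_g\lambda_{g-1}.
\end{equation}

We first determine $y(\xi)$. Put $G(v)=\frac1r\sum_{j\geq2}\epsilon_jv^{-d_j}$, and let $\widetilde\xi(y)$ be the inverse of the series $v+G(v)$. By Lagrange inversion,
\begin{equation*}
\widetilde\xi(y)^c=y^c+\sum_{p\geq1}\frac{(-1)^p}{p!}\Bigl(\frac d{dy}\Bigr)^{p-1}\bigl(c\,y^{c-1}G(y)^p\bigr).
\end{equation*}
Since $\epsilon_j^2=0$, every power of $G$ has a pole of order at most $\sum_{j\geq2}d_j\leq r-1-d_1=a_1$ at the origin. Thus $\widetilde\xi^{\,c}$ is a polynomial in $y$ for every $c\geq a_1+1$. In particular, $\widetilde\xi^{\,r}$ is a polynomial of the form $y^r+O(y^{r-2})$ satisfying \eqref{eqn:flat}. It must be $f_\tau$. Therefore $y(\xi)=\xi+G(\xi)$, and $\xi^{a_1+1}$ is a polynomial in $y$.

Now apply Theorem~\ref{ThmD} to \eqref{eqn:one-point}. The period $\Pi_{a_1,h}$ is given by Lemma~\ref{lem:monomial} and does not involve the $\epsilon_j$. Since $\zeta^{-d_j}=\zeta^{a_j+1}$, we have
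\begin{equation*}
y_+-y_-=(1-\zeta)\xi+\frac1r\sum_{j\geq2}\epsilon_j(1-\zeta^{a_j+1})\,\xi^{a_j+1-r}.
\end{equation*}
With $N=2g-2+n$ as before, it follows that
\begin{equation*}
[\epsilon_2\cdots\epsilon_n]\,\frac{(2g-2)!}{(y_+-y_-)^{2g-1}}=\frac{(-1)^{n-1}(N-1)!}{(1-\zeta)^N\xi^N}\prod_{j\geq2}\frac{1-\zeta^{a_j+1}}r\,\xi^{a_j+1-r}.
\end{equation*}
The sign in Theorem~\ref{ThmD} is $(-1)^{g-1-h}=(-1)^{D-n+1}$, and the total exponent of $\xi$ is again $-1$. The result is the expression of Lemma~\ref{lem:roots} for $k=(h,0,\ldots,0)$.
\end{proof}

\section{Proof of the Non-vanishing Theorem}\label{sec:main}

We begin with the case not covered by Proposition~\ref{prop:small}.

\begin{lemma}\label{lem:tail}
Suppose that $d_1+\cdots+d_n\geq r$. Then there are a subset $S\subset\{1,\ldots,n\}$ of size $p\geq2$ and a weight $b\in\{0,\ldots,r-2\}$ such that
\begin{equation*}
\int_{\ocM_{0,p+1}}\W^r_{0,p+1}\bigl((a_j)_{j\in S},b\bigr)\neq0.
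\end{equation*}
\end{lemma}

\begin{proof}
Choose $S$ minimal under inclusion with $\delta\coloneqq\sum_{j\in S}d_j\geq r$. Since each $d_j\leq r-1$, we have $p\geq2$. Fix $j\in S$. Removing from $S$ an index other than $j$ shows that $d_j+(p-2)\leq r-1$. Removing $j$ shows that $\delta\leq r-1+d_j$. Hence
\begin{equation}\label{eqn:tail}
d_j-1\leq r-p\quad(j\in S),\qquad r\leq\delta\leq2r-p.
\end{equation}
Set $b=\delta+p-r-2$. By \eqref{eqn:tail}, $0\leq b\leq r-2$. Moreover, $\sum_{j\in S}a_j+b=(p-1)r-2$, so the genus-zero class has degree $p-2$ and \eqref{eqn:genus-zero} applies.

The highest weights occurring in \eqref{eqn:genus-zero} are $d_j-1$ for $j\in S$, and $2r-\delta-p$. Their sum is $2(r-p)$, and each of them is at most $r-p$ by \eqref{eqn:tail}. A tensor product of irreducible $\mathfrak{sl}_2$-modules has a non-zero invariant when the sum of the highest weights is even and none exceeds half of the sum. So the integral is non-zero.
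\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmB}]
We first prove (1) for $n\geq1$ by induction on $n$. If $\sum_jd_j\leq r-1$, the claim follows from Proposition~\ref{prop:small} and Lemma~\ref{lem:pairing}(1). This includes the case $n=1$.

Otherwise, choose $S$ and $b$ as in Lemma~\ref{lem:tail}. Consider the gluing map
\begin{equation*}
\ocM_{0,p+1}\times\cM^{\rt}_{g,n-p+1}\longrightarrow\cM^{\rt}_{g,n}
\end{equation*}
that places the markings in $S$ on the rational tail. In the gluing axiom, the weight $b$ is the only one for which the genus-zero factor has integer degree. So $\W^r_{g,n}(a)$ pulls back to
\begin{equation*}
\W^r_{0,p+1}\bigl((a_j)_{j\in S},b\bigr)\otimes\W^r_{g,n-p+1}\bigl((a_j)_{j\notin S},r-2-b\bigr).
\end{equation*}
The first factor is non-zero by Lemma~\ref{lem:tail}. The second has the integer degree $D-(p-2)$ and has between $1$ and $n-1$ markings, so it is non-zero on $\cM^{\rt}_{g,n-p+1}$ by induction. The K\"unneth formula completes the induction.

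Next we prove (2) for $n\geq1$. If $D\leq g-1$, then $g-2+n-D\geq n-1$, so there is an admissible $k$ with $|k|=g-2+n-D$. The integral in Theorem~\ref{ThmA} is positive, and Lemma~\ref{lem:pairing}(2) shows that $\W^r_{g,n}(a)$ is non-zero on $\cM_{g,n}$. If $D\geq g$, the restriction vanishes by \cite{Io02}, since Witten's class is tautological \cite{PPZ15}.

Finally, let $n=0$. Then $g\geq2$ and $D<g-1$. By the unit axiom, $\W^r_{g,0}$ pulls back to $\W^r_{g,1}(0)$, which is non-zero on $\cM_{g,1}$. Hence $\W^r_{g,0}$ is non-zero on $\cM_g=\cM_g^{\rt}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{ThmC}]
Here $n\geq1$, $D=g-1$ and $\Ver^r_g(a)=V_g(a)$. By \cite{PPZ15} and \cite{BSZ16}, the restriction of $\W^r_{g,n}(a)$ to $\cM_{g,n}$ has the form $\sum_jc_j\psi_j^{g-1}$. For $1\leq l\leq n$, put $\alpha_l=\lambda_g\lambda_{g-1}\prod_{j\neq l}\psi_j$. By \eqref{eqn:Faber},
\begin{equation*}
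\int_{\ocM_{g,n}}\psi_j^{g-1}\alpha_l=C_g\frac{(N-1)!}{(2g-1)!!}\bigl(1+(2g-2)\delta_{j,l}\bigr).
\end{equation*}
Lemma~\ref{lem:pairing}(2) and Theorem~\ref{ThmA} therefore give
\begin{equation*}
\sum_jc_j+(2g-2)c_l=M\,(a_l+1),\qquad M\coloneqq\frac{2^{g-1}(2g-1)!!\;V_g(a)}{r^{2g-2}\prod_j(a_j+1)}.
\end{equation*}
The matrix of this linear system is positive definite. Since $|a|=2g-2$, its unique solution is $c_l=Ma_l/(2g-2)$.
\end{proof}

\appendix

\section{Comparison with Known Cases}

These computations are not used in the proofs.

For $r=2$, we have $\Ver^2_g=1$ and $(\frac12)_k=(2k-1)!!/2^k$, so Theorem~\ref{ThmA} reduces to \eqref{eqn:Faber}.

For $r=3$ and $D=1$, the formula of \cite{PPZ15} restricts on $\cM_{g,n}$ to
\begin{equation*}
\frac{2^g}{1728}\Bigl(60\kappa_1-60\sum_{a_j=0}\psi_j+84\sum_{a_j=1}\psi_j\Bigr).
\end{equation*}
On $\cM_{2,2}$ we have $\kappa_1=\psi_1+\psi_2$, so $\W^3_{2,2}(1,1)$ restricts to $\frac13(\psi_1+\psi_2)$. This agrees with Theorem~\ref{ThmC}, since $V_2(1,1)=4$.

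On $\cM_4$, the same formula gives $\frac59\kappa_1$. By \eqref{eqn:Faber}, we have $\int_{\ocM_4}\kappa_1^2\lambda_4\lambda_3=512\,C_4$, and hence
\begin{equation*}
\int_{\ocM_{4,1}}\W^3_{4,1}(0)\,\psi_1^2\lambda_4\lambda_3=\frac{20}9\cdot\frac{|B_8|}{8!}.
\end{equation*}
This agrees with Theorem~\ref{ThmA}, since $V_4(0)=16$.

\end{document}
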